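\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\Mcov}{M_{cov}}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{How Much Easier Small Vertex Cover makes Petri Net Coverability and Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Praveen proved that Petri net coverability and boundedness are in \textsc{ParaPspace} when the parameters are the vertex cover number $k$ and the maximum arc weight $W$. His space bound is triply exponential in $k$. We find the optimal dependence on both parameters. With $\Lambda=(W+1)^{2k-1}/\sqrt{k}$, the space needed is $2^{\Theta(\Lambda)}\poly(n)$ for coverability and $2^{\Theta(\Lambda\log\Lambda)}\poly(n)$ for boundedness. The lower bounds are unconditional, and they hold for every fixed $W$ and for every fixed $k\ge2$. On the way we show that boundedness of nets with $d$ places needs space $2^{\Omega(d\log d)}$, which answers a question of K\"unnemann et al. We also answer Praveen's question about feedback vertex sets: both problems are \textsc{Expspace}-hard with unit weights and a feedback vertex set of five places.
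\end{abstract}

\section{Introduction}

Coverability asks whether a Petri net can put enough tokens into given places, and boundedness asks whether it has finitely many reachable markings. Both problems are \textsc{Expspace}-complete, by the work of Lipton \cite{Lip76} and Rackoff \cite{Rac78}. Praveen \cite{Pra10} showed that they become easier when the graph of the net has a small vertex cover. For vertex cover number $k$, maximum arc weight $W$ and input size $n$, he solved both in space $f(k,W)\poly(n)$, that is, in \textsc{ParaPspace}. His $f$ is of the form $k'^{\,\Oh(k')}$, where $k'=k+2^{2W(W+1)^{2k}}$.

In this paper we determine the best possible $f$, up to a constant factor in the exponent. Put
\[
\Lambda=\Lambda(k,W)=\frac{(W+1)^{2k-1}}{\sqrt{k}}.
\]
We solve coverability in space $2^{\Oh(\Lambda)}\poly(n)$ and boundedness in space $2^{\Oh(\Lambda\log\Lambda)}\poly(n)$ (Theorems~\ref{thm:cov} and~\ref{thm:bdd}). This removes one exponential from the bounds of \cite{Pra10}. We then prove that neither exponent can be lowered by more than a constant factor, even if $W$ is fixed or $k\ge2$ is fixed (Theorem~\ref{thm:lower}). For unit weights, the two optimal factors are $2^{\Theta(4^k/\sqrt k)}$ and $2^{\Theta(4^k\sqrt k)}$. For $k=2$, they are $2^{\Theta(W^3)}$ and $2^{\Theta(W^3\log W)}$.

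The upper bounds rest on two observations. First, a transition that feeds a place outside the cover can postpone the choice of that place. So we need only one unbounded counter for each way of acting on the cover. Second, suppose such a counter becomes large although another transition has the same inputs and better outputs in the cover. We can then go back and fire the better transition instead. This fills a place of the cover, which can happen only $k$ times in Rackoff's induction. The remaining counters are indexed by antichains, and counting them gives $\Lambda$.

For the lower bounds, we simulate a net with $\Omega(\Lambda)$ places using a cover of $k$ places. Together with Lipton's construction, this settles coverability. Boundedness needs more. For $d$ counters, its space complexity was known to lie between $2^{\Omega(d)}$ and $2^{\Oh(d\log d)}$ \cite{RY86}. K\"unnemann et al.\ \cite{KMSSW} removed the factor $\log d$ for coverability and asked whether this can be done for boundedness. We show that it cannot (Theorem~\ref{thm:dim}).

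The main open problem of \cite{Pra10} is whether vertex cover can be replaced by feedback vertex set. The answer is no. Both problems are \textsc{Expspace}-hard for nets with unit weights whose graph becomes a union of paths when five places are deleted (Theorem~\ref{thm:fvs}).

\emph{Related work.} The bounds of \cite{RY86,KMSSW} are in terms of the number of counters, which $k$ and $W$ do not control. Czerwi\'nski et al.\ \cite{CGOSZ} extend them to the geometric dimension, again with the factor $\log$ for boundedness. Pilipczuk, Schmitz and Sinclair-Banks \cite{PSS} classify coverability parameterized by dimension. Praveen and Lodaya \cite{PL11} study vertex cover for 1-safe nets. We know of no earlier improvement of the bounds in \cite{Pra10}.

We borrow several ideas. Grouping transitions by their action on the cover, and exchanging transitions within a group, come from \cite{Pra10}. The induction is Rackoff's. Lemma~\ref{lem:subword} combines the thin configurations of \cite{KMSSW} with the observation of Atig et al.\ \cite{AMMS} that Rackoff's shortening can be done by deleting transitions. Control states were encoded by incomparable vectors in \cite{HP79}. Complementary counters are from \cite{Lip76}. Checking many zero tests by one global count of tokens is an idea from the lower bound for reachability in \cite{CLLLM}.

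\section{Preliminaries}

We write $[a,b]$ for an interval of integers and take logarithms to base $2$. Vectors are compared componentwise, and $x<y$ means $x\le y$ and $x\ne y$. The sum of the entries of $x$ is $|x|$.

A Petri net is a tuple $\net=(P,T,\Pre,\Post)$ with $\Pre,\Post:P\times T\to[0,W]$, where $W\ge1$. Nonzero values of $\Pre$ and $\Post$ are the weights of its \emph{arcs}. The net is \emph{ordinary} if $W=1$. A transition $t$ is enabled at a marking $M:P\to\N$ if $M\ge\Pre(\cdot,t)$. Firing it adds $\Delta[t]=\Post(\cdot,t)-\Pre(\cdot,t)$ to $M$. The effect $\Delta[\sigma]$ of a sequence is the sum of the effects of its transitions. We put $m=|P|$ and let $n$ be the length of the input, with numbers in binary.

\begin{definition}
Let $M_0$ be an initial marking. \emph{Coverability} asks whether some marking reachable from $M_0$ is at least a given marking $\Mcov$. \emph{Boundedness} asks whether finitely many markings are reachable from $M_0$.
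\end{definition}

We let $R$ be the largest entry of $\Mcov$, and put $R=0$ for boundedness. A net is unbounded iff $M_0$ enables a sequence $\sigma_1\sigma_2$ with $\Delta[\sigma_2]>0$ \cite{KM69}.

As in \cite{Pra10}, the graph $G(\net)$ has vertex set $P$. Two distinct places are adjacent if some transition has arcs to or from both. A place that is both an input and an output of one transition carries a loop, and so belongs to every vertex cover.

A \emph{vector addition system with states} (VASS) is a finite automaton whose moves add integer vectors to $d$ counters, which must stay nonnegative. A run is \emph{self-covering} if its last configuration has the same state as an earlier one and a larger counter vector. We use two bounds on runs. The first is proved in the Appendix. A \emph{subword} is obtained by deleting some moves.

\begin{lemma}[Subword lemma, after \cite{KMSSW,AMMS}]\label{lem:subword}
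Consider a VASS with at most $S$ states and at most $d$ counters, whose moves change each counter by at most $1$. Let a run $\rho$ end with counter vector at least $y\in[0,Y]^d$. Then some subword of $\rho$ of length at most $(S+Y+d+1)^{4^d}$ is a run from the same configuration that ends in the same state with counter vector at least $y$.
\end{lemma}

\begin{lemma}[\cite{Rac78,RY86}, see also {\cite[Theorem 23]{CGOSZ}}]\label{lem:RY}
Let $d\ge2$. Consider a VASS with at most $S$ states, at most $d$ counters and updates in $[-W,W]$. If there is a self-covering run from some configuration, then there is one from that configuration of length at most $(2SW)^{d^{\Oh(d)}}$. This bound does not depend on the configuration.
\end{lemma}

A \emph{counter machine} is a deterministic program with three counters, initially zero. It can increment a counter, branch on whether a counter is zero and decrement it if not, accept, and reject. Fix a halting Turing machine that uses space $F(N)\ge N$. An input of length $N$ can be turned in polynomial time into a halting counter machine with the same answer, with $\Oh(N)$ instructions and with counter values at most $2^{\Oh(F(N))}$ \cite{FMR68}. These two constants depend on the Turing machine. All other constants in the paper are absolute unless we say otherwise.

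\begin{lemma}[\cite{Lip76}, see {\cite[Section 7]{Esp98}}]\label{lem:lipton}
Given $s$ and a halting counter machine with at most $s$ instructions and counter values at most $2^{2^s}$, one can construct in time $\poly(s)$ a coverability instance that is positive iff the machine accepts. Its net is ordinary and has $\Oh(s)$ places and arcs.
\end{lemma}

\section{Vertex Cover and Credits}\label{sec:credits}

This section replaces the places outside a vertex cover by a small number of counters. It ends with the lemma on which both upper bounds depend.

Fix a vertex cover $C$ of $G(\net)$ of size $k\ge1$, and call the places of $I=P\setminus C$ \emph{outer}. Each transition has at most one arc to or from an outer place. It is a \emph{producer} of $q\in I$ if it has an arc to $q$, and a \emph{consumer} of $q$ if it has an arc from $q$. Following Rackoff, we relax the places of $C$ one at a time.

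\begin{definition}
Let $J\subseteq C$, and let $M:P\to\Z$ be nonnegative outside $J$. A \emph{$J$-run} from $M$ is a firing sequence in which enabledness is checked only outside $J$. A \emph{$J$-witness} for coverability is a $J$-run whose final marking is at least $\Mcov$ outside $J$. A \emph{$J$-witness} for unboundedness is a $J$-run $\sigma_1\sigma_2$ with $\Delta[\sigma_2]>0$, where the effect is taken on all places.

For the problem under discussion, $\ell_j\ge1$ is the least bound on the length of a shortest $J$-witness, over all $J$ of size $j$ and all $M$ that have a $J$-witness. We put $\ell_{k+1}=1$.
\end{definition}

We will bound $\ell_j$ by downward induction on $j$. Fix $J$ with $|J|=j$.

\begin{definition}
Two producers are in the same \emph{class} if they have the same $\Pre$ and $\Post$ on $C\setminus J$ and the same effect on $J$. A class $a'$ \emph{improves} a class $a$ if, on $C\setminus J$, it has the same $\Pre$ and a larger $\Post$. A class is \emph{improvable} if some class improves it, and \emph{maximal} otherwise.
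\end{definition}

There are at most $\tau=(W+1)^{2k}$ classes. Let $w_i$ be the largest size of an antichain in $[0,W]^i$, with $w_0=1$, and put
\[
d_j=(2W+1)^j\,(W+1)^{k-j}\,w_{k-j}\le\tau .
\]

\begin{lemma}\label{lem:count}
There are at most $d_j$ maximal classes, and $d_0+\dots+d_k=\Oh(\Lambda)$.
\end{lemma}
\begin{proof}
Fix the effect on $J$ and the vector $\Pre$ on $C\setminus J$. The vectors $\Post$ of the corresponding maximal classes form an antichain in $[0,W]^{k-j}$. This gives the first claim.

A largest antichain in $[0,W]^i$ consists of all vectors with a given sum \cite{BTK51}. For $i\ge1$, each sum is taken by at most a fraction $2/((W+1)\sqrt i)$ of the vectors \cite{MR08}. So $w_i\le2(W+1)^{i-1}/\sqrt i$. Let $\theta=(2W+1)/(W+1)^2\le3/4$. For $j<k$ we get
\[
d_j\le2\Lambda\,\theta^j\sqrt{k/(k-j)}\le2\Lambda\,\theta^j\sqrt{j+1}.
\]
Also $d_k=\Lambda\sqrt k\,(W+1)\theta^k\le2\Lambda\sqrt k\,\theta^{k-1}$. These bounds sum to $\Oh(\Lambda)$.\qed
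\end{proof}

Producers of one class differ, for our purposes, only in what they give to the outer places. We record the firing of a producer as a \emph{credit} for its class, and decide which producer it was when the tokens are needed.

\begin{definition}
A configuration of the \emph{credit system} is a triple $(x,r,c)$. Here $x:C\to\Z$ is nonnegative outside $J$, $r:I\to[0,R+2W]$, and $c$ assigns a natural number to each class. The moves are the following, allowed when their result is a configuration.
\begin{itemize}
\item $\op{fire}(t)$, for a transition $t$ that is not a producer: fire $t$ at the marking $(x,r)$, checking enabledness outside $J$.
\item $\op{produce}(a)$: check $x$ against the $\Pre$ of class $a$ on $C\setminus J$, add the effect of $a$ on $C$ to $x$, and add $1$ to $c(a)$.
\item $\op{cash}(t)$, for a producer $t$ of $q$ in class $a$: subtract $1$ from $c(a)$ and add $\Post(q,t)$ to $r(q)$.
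\item $\op{withdraw}(q)$, for $q\in I$: add $1$ to $r(q)$.
\end{itemize}
A run is \emph{legal} for $M$ if it starts in $(M|_C,0,0)$ and has at most $M(q)$ moves $\op{withdraw}(q)$ for each $q\in I$. At any time, $\mathit{stock}(q)$ is $M(q)$ minus the number of these moves so far.
\end{definition}

\emph{From the net to credits.} A $J$-run from $M$ is translated into a legal run as follows. A producer becomes a $\op{produce}$ move, and we remember this occurrence of it as \emph{pending}. Any other transition $t$ becomes $\op{fire}(t)$. Before a consumer $t$ of $q$ is fired, we raise $r(q)$ until it is at least $\Pre(q,t)$. We do so by withdrawing from the stock, or by cashing a pending producer of $q$, which then stops being pending. At all times $c(a)$ counts the pending producers of class $a$, and the current marking $M'$ of the net satisfies $M'|_C=x$ and
\begin{equation}\label{eq:inv}
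M'(q)=r(q)+\mathit{stock}(q)+\sum_{t\text{ pending}}\Post(q,t)\qquad(q\in I).
\end{equation}
So $r(q)$ can always be raised as required, and it stays below $2W$.

The \emph{credit run} of a witness for coverability is its translation, followed by raising each $r(q)$ to at least $\Mcov(q)$ in the same way. The credit run of a witness $\sigma_1\sigma_2$ for unboundedness is the translation of the infinite $J$-run $\sigma_1\sigma_2\sigma_2\cdots$.

\emph{From credits to the net.} Take a finite legal run that ends in $(x,r,c)$. Since credits are never negative, we can match each $\op{cash}$ move with its own earlier $\op{produce}$ move of the same class. Exactly $c(a)$ moves $\op{produce}(a)$ stay unmatched. To \emph{realize} the run, replace
\begin{itemize}
\item $\op{fire}(t)$ by $t$,
\item a $\op{produce}$ move matched with $\op{cash}(t)$ by $t$, and
\item an unmatched $\op{produce}$ move by any member of its class,
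\end{itemize}
and erase the other moves. Every token added to $r(q)$ was in $M(q)$ or has been produced in $q$ earlier. So $q$ always holds at least $r(q)$ tokens, and we obtain a $J$-run from $M$. Its final marking equals $x$ on $C$. It satisfies \eqref{eq:inv}, with the producers chosen for the unmatched moves as the pending ones.

\begin{definition}\label{def:critical}
Let $H=W\ell_{j+1}+R$. A configuration $(x,r,c)$ is \emph{critical} if $x(p)\ge H$ for some $p\in C\setminus J$, or $c(a)\ge(m+1)H$ for some improvable class $a$. Its \emph{state} consists of $x$ restricted to $C\setminus J$, of $r$, and of the credits of the improvable classes.
\end{definition}

Keep only the states with $x(p)<H+W$ on $C\setminus J$ and with improvable credits at most $(m+1)H$. Their number is at most
\[
S=S_j=(H+W)^k\,(R+2W+1)^m\,\bigl((m+1)H+1\bigr)^{\tau}.
\]
The credit system then becomes a VASS $\V$ whose counters are the credits of the maximal classes. The values of $x$ on $J$ are dropped, since they never block a move. A credit run that starts in a noncritical configuration is a run of $\V$ up to and including its first critical configuration. Note that $S$ is at least each of $2$, $W$, $d_j$, $mH+1$ and $\ell_{j+1}$.

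\begin{lemma}[Surplus lemma]\label{lem:surplus}
If the credit run of a $J$-witness from $M$ has a critical configuration, then $M$ has a $J$-witness of length at most $S^{2^{\Oh(d_j)}}$.
\end{lemma}
\begin{proof}
Let $\rho$ be the prefix up to the first critical configuration $(x,r,c)$, and let $M_1$ be the corresponding marking of the net. If $x(p)\ge H$ for some $p\in C\setminus J$, fix such a $p$. Otherwise fix an improvable class $a_0$ with $c(a_0)\ge(m+1)H$, a class $a_1$ that improves it, and a place $p\in C\setminus J$ on which $a_1$ has a larger $\Post$ than $a_0$.

The marking $M_1$ has a $J$-witness. So it has a $(J\cup\{p\})$-witness $\pi$ of length at most $\ell_{j+1}$. A place with $H$ tokens never blocks $\pi$ and keeps at least $R$ tokens. Hence $\pi$ is a $J$-witness from every $M'$ such that
\begin{equation}\label{eq:goal}
M'(p)\ge H\quad\text{and}\quad M'(q)\ge\min(M_1(q),H)\text{ for all }q\notin J.
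\end{equation}
It remains to reach such an $M'$ by a short $J$-run. If $\rho$ is empty, then $M'=M$ will do. Otherwise $\rho$ is a run of $\V$.

For each outer place, select $H$ of its producers that are pending after $\rho$, or all of them if there are fewer. Let $y(a)\le\min(c(a),mH)$ be the number selected in class $a$. Lemma~\ref{lem:subword} gives a subword $\rho'$ of $\rho$, of length at most $(3S)^{4^{d_j}}$, that ends in the same state with credits at least $y$. Being a subword, $\rho'$ is legal and leaves at least as much stock as $\rho$.

Realize $\rho'$, using the selected producers for $y(a)$ of the unmatched moves of each class $a$. By \eqref{eq:inv}, every outer place $q$ ends with at least $\min(M_1(q),H)$ tokens. On $C\setminus J$ the final marking is $x$. If $x(p)\ge H$, then \eqref{eq:goal} holds.

Otherwise, since $c(a_0)$ is part of the state, at least $c(a_0)-y(a_0)\ge H$ unmatched moves of class $a_0$ have not been used. Replace $H$ of them by a member of $a_1$. It has the same inputs as $a_0$ outside $J$ and gives at least as much to every place of $C\setminus J$. The outer tokens of the replaced moves were not counted above. So we still have a $J$-run with the same guarantees, and $p$ gains at least $H$ tokens. Again \eqref{eq:goal} holds. Appending $\pi$ gives a witness of length at most $(3S)^{4^{d_j}}+\ell_{j+1}$.\qed
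\end{proof}

\section{Upper bound for the Coverability problem}

We first obtain a recurrence for the lengths of witnesses and then solve it.

\begin{lemma}\label{lem:covrec}
For coverability, $\ell_j\le S_j^{\,2^{\Oh(d_j)}}$ for all $j\in[0,k]$.
\end{lemma}
\begin{proof}
Take the credit run of a $J$-witness. If it has a critical configuration, use Lemma~\ref{lem:surplus}. Otherwise it is a run of $\V$, and its last state has $x\ge\Mcov$ on $C\setminus J$ and $r\ge\Mcov$ on $I$. Lemma~\ref{lem:subword} with $y=0$ gives a subword of length at most $(3S)^{4^{d_j}}$ with the same last state. This subword is legal, and its realization is a $J$-witness.\qed
\end{proof}

\begin{lemma}\label{lem:unroll}
Suppose that $\ell_j\le S_j^{E_j}$ with $E_j\ge1$ for all $j\in[0,k]$. Then
\[
\log\ell_0\le2^{\Oh(\Lambda)}\,E_0\cdots E_k\cdot m\log(R+W+m).
\]
\end{lemma}
\begin{proof}
Put $\beta=m\log(R+W+m)$. The definition of $S_j$ gives $\log S_j=\Oh(\tau)(\log\ell_{j+1}+\beta)$. Hence
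\[
\log\ell_j+\beta\le\Oh(\tau)\,E_j\,(\log\ell_{j+1}+\beta).
\]
Multiply these inequalities and use $\ell_{k+1}=1$. Finally, $\Oh(\tau)^{k+1}=2^{\Oh(k^2\log(W+1))}=2^{\Oh(\Lambda)}$.\qed
\end{proof}

\begin{theorem}\label{thm:cov}
Coverability can be solved in space $2^{\Oh(\Lambda)}\poly(n)$.
\end{theorem}
\begin{proof}
The vertex cover number can be computed in polynomial space; if it is $0$, we take $k=1$. By Lemmas~\ref{lem:count}, \ref{lem:covrec} and~\ref{lem:unroll}, $\log\ell_0\le2^{\Oh(\Lambda)}\poly(n)$. An $\emptyset$-witness is an ordinary covering sequence. Guess one of length at most this bound on $\ell_0$, storing only a step counter and the current marking. This takes space $2^{\Oh(\Lambda)}\poly(n)$, and Savitch's theorem removes the nondeterminism.\qed
\end{proof}

\section{The boundedness problem}

For unboundedness, a witness must also restore the relaxed places and the outer places. The Surplus lemma already covers credit runs that become critical, so only the other case needs an argument.

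\begin{lemma}\label{lem:bddrec}
For unboundedness, $\ell_j\le S_j^{\,d^{\Oh(d)}}$ for all $j\in[0,k]$, where $d=d_j+k$.
\end{lemma}
\begin{proof}
Let $\rho$ be the infinite credit run of a $J$-witness. By Lemma~\ref{lem:surplus}, we may assume that $\rho$ has no critical configuration. It has finitely many $\op{withdraw}$ moves. Let $\rho_1$ be a finite prefix that contains them all.

Along $\rho$, the values of $x$ on $J$ are bounded from below. Shift them by a constant to make them nonnegative. Let $\V'$ be $\V$ with these values as additional counters and without $\op{withdraw}$ moves. The part of $\rho$ after $\rho_1$ is a run of $\V'$. The total number of tokens in the net tends to infinity, while states and stocks are bounded. By \eqref{eq:inv}, the counters of $\V'$ are unbounded along this run. Dickson's lemma then gives a self-covering run of $\V'$ from the end of $\rho_1$.

By Lemma~\ref{lem:RY}, there is such a run $\rho_2\rho_3$ of length at most $L=(2SW)^{d^{\Oh(d)}}$. Here $\rho_3$ returns to its first state and has effect $>0$ on the counters of $\V'$. Let $y(a)$ be the minimum of $L$ and the credit of $a$ after $\rho_1\rho_2$. Apply Lemma~\ref{lem:subword} to $\rho_1\rho_2$ in $\V$ with this $y$. We obtain a legal run $\rho'$ of length at most $(S+L+d_j+1)^{4^{d_j}}$ that can be continued by $\rho_3$.

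We now realize $\rho'\rho_3$. Suppose that $e$ of the $\op{cash}$ moves of class $a$ in $\rho_3$ are matched with moves of $\rho'$. Since $\rho_3$ does not decrease the credit of $a$, at least $e$ of its moves $\op{produce}(a)$ are unmatched. Replace $e$ of them by the producers named in those $e$ $\op{cash}$ moves. Do this for every class, and let $\sigma_1\sigma_2$ be the realization, with $\sigma_2$ coming from $\rho_3$.

Each move $\op{cash}(t)$ of $\rho_3$ now has its own occurrence of $t$ in $\sigma_2$. As $\rho_3$ withdraws nothing and leaves $r$ unchanged, $\Delta[\sigma_2]\ge0$ on $I$. On $C\setminus J$ the effect is zero, and on $J$ it is nonnegative. If it is zero on $J$, then $\rho_3$ increases some credit. In that case $\sigma_2$ contains a further producer, and its effect on some outer place is positive. So $\sigma_1\sigma_2$ is a $J$-witness of the required length.\qed
\end{proof}

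\begin{theorem}\label{thm:bdd}
Boundedness can be solved in space $2^{\Oh(\Lambda\log\Lambda)}\poly(n)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:count}, $\sum_{j=0}^k(d_j+k)=\Oh(\Lambda)$. So the product of the exponents in Lemma~\ref{lem:bddrec} is $2^{\Oh(\Lambda\log\Lambda)}$, and Lemma~\ref{lem:unroll} gives $\log\ell_0\le2^{\Oh(\Lambda\log\Lambda)}\poly(n)$. Proceed as in Theorem~\ref{thm:cov}, also storing the marking at which $\sigma_2$ begins.\qed
\end{proof}

\section{Lower bounds}

We first show that a cover of size $k$ can drive a net with $\Omega(\Lambda)$ places. We then prove the lower bound for boundedness in terms of the number of places, and combine the two.

\subsection{Simulating a net with a small vertex cover}

The cover will hold a \emph{mode}, which is a line of a fixed control program, together with either a digit or part of an address. The next lemma provides the encoding.

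\begin{lemma}\label{lem:codes}
For every $\mu$ there is $\eta>0$ with the following property. Let $k\ge2$, and suppose that $k\ge\mu$ or $W\ge3\mu$. In time $\poly(\Lambda)$ one can find a box $B=\prod_{i=1}^k[0,h_i]$, vectors $o_1,\dots,o_\mu$ with $o_\nu+B\subseteq[0,W]^k$, distinct vectors $\kappa_1,\dots,\kappa_Q\in B$ of equal sum, and sets $X\subseteq B$ and $A\subseteq X\times X$ such that:
\begin{enumerate}
\item if $o_\nu\le o_{\nu'}+b+b'$ with $b,b'\in B$, then $\nu=\nu'$;
\item if $(u,v),(u',v')\in A$, $u'\le u$ and $v\le u-u'+v'$, then $(u',v')=(u,v)$;
\item $|X|\le Q^2$, $|A|\ge\eta\Lambda$ and $Q^3\ge\eta\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\mu$. If $W\ge3\mu$, put $h=\lfloor W/(3\mu)\rfloor$, $B=[0,h]^2\times[0,W]^{k-2}$ and $o_\nu=(3h(\nu-1),3h(\mu-\nu),0,\dots,0)$. Otherwise put $B=\{0\}^\mu\times[0,W]^{k-\mu}$ and let $o_\nu$ be the $\nu$th unit vector. In both cases item 1 holds and $|B|=\Omega((W+1)^k)$.

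The sum of a uniformly random vector of $B$ has variance at most $kW^2/4$. By Chebyshev's inequality, the set $X_0$ of vectors whose sum is within $W\sqrt k$ of the mean has at least $3|B|/4$ elements. Let $\kappa_1,\dots,\kappa_Q$ be the vectors of $X_0$ with the most frequent sum. Then $Q=\Omega((W+1)^{k-1}/\sqrt k)$. Since $(W+1)^{k-2}\ge k/2$, we get $Q^2=\Omega((W+1)^k)$ and $Q^3=\Omega(\Lambda)$.

Choose $X\subseteq X_0$ of size $\min(|X_0|,Q^2)=\Omega((W+1)^k)$. On $X\times X$, the quantity $|v|-2|u|$ takes $\Oh(W\sqrt k)$ values. Let $A$ consist of the pairs $(u,v)$ with the most frequent value. Then $|A|=\Omega(\Lambda)$. Under the hypotheses of item 2,
\[
2(|u|-|u'|)=|v|-|v'|\le|u|-|u'|.
\]
As $u'\le u$, this forces $u'=u$. Then $v\le v'$ and $|v|=|v'|$, so $v'=v$.\qed
\end{proof}

\begin{lemma}[Simulation lemma]\label{lem:sim}
There is $\delta>0$ such that the following holds for all $k\ge2$ and $W\ge1$. An instance of coverability or boundedness on an ordinary net with at most $\delta\Lambda$ places and at most $\delta\Lambda$ arcs can be turned into an equivalent instance with a vertex cover of size $k$ and weights at most $W$. The time needed is polynomial in $\Lambda$ and in the size of the instance.
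\end{lemma}
\begin{proof}
Let $\mu$ be the number of modes of the program below, which is an absolute constant. Choose $\delta\le\eta/2$ so small that $\delta\Lambda\ge1$ implies the hypothesis of Lemma~\ref{lem:codes}. We may assume $\delta\Lambda\ge1$, and then $Q\ge2$.

Let $\net$ be the given net. Form an automaton with a hub state and, for each transition of $\net$, a cycle through the hub. The edges of the cycle are the arcs of the transition, inputs first. Each edge decrements or increments one place, and the markings seen at the hub are exactly the reachable markings of $\net$. Call the elements of $[1,Q]$ \emph{digits}. Name the states and edges of the automaton by triples of digits, and the elements of $X$ by pairs of digits. Give the places of $\net$ distinct \emph{addresses} in $A$.

The new net has a cover $C$ of $k$ places. Its outer places are the places of $\net$, some scratch places $Z_{\alpha\beta},U_{\alpha\beta},V_{\alpha\beta}$ for digits $\alpha,\beta$, and a constant number of \emph{registers}. A register $e$ consists of places $e_1,\dots,e_Q$, and a token in $e_\alpha$ means that it has value $\alpha$.

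\emph{Computing with digits.} The marking $o_\nu+\kappa_\alpha$ of $C$ stands for mode $\nu$ with digit $\alpha$ in an accumulator. A \emph{step} is a transition that takes $o_\nu+\kappa_\alpha$ from $C$, returns $o_{\nu'}+\kappa_{\alpha'}$, and adds or removes at most one outer token. The $\kappa_\alpha$ are pairwise incomparable. Together with item 1 of Lemma~\ref{lem:codes}, this shows that only steps for the current mode and accumulator can fire. Each use of one of the following instructions takes a constant number of new modes.
\begin{itemize}
\item \emph{Guess}: change the accumulator to any digit.
\item \emph{Test $e$}: with accumulator $\alpha$, remove a token from $e_\alpha$ and then put it back.
\item \emph{Store $e$}: with accumulator $\alpha$, remove a token from any $e_\beta$ and then add one to $e_\alpha$.
\item \emph{Load $e$}: guess, then test $e$.
\item \emph{Pair $e,e'$ into $Z$}: load $e$; change the accumulator from $\alpha$ to any $\beta$ while adding a token to $Z_{\alpha\beta}$; test $e'$. Pairing into $U$ or $V$ is the same.
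\item \emph{Evaluate $\varphi(e,e',e'')$}, for any partial function $\varphi$ from triples of digits to digits: pair $e,e'$ into $Z$; load $e''$; remove a token from some $Z_{\alpha\beta}$ while changing the accumulator from $\gamma$ to $\varphi(\alpha,\beta,\gamma)$.
\end{itemize}
A wrong guess or an undefined value leads to a dead marking.

The program keeps the state of the automaton in three registers. From a mode $\nu_0$ it proceeds as follows. It guesses the name of an edge and stores it in three more registers. It evaluates the digits of the source of this edge and tests them against the state. It evaluates the digits of the target and stores them as the new state. Let $(u,v)$ be the address of the place that the edge changes. The program evaluates and stores the names of $u$ and $v$, and pairs them into $U$ and $V$ respectively. Finally it evaluates whether the edge increments or decrements, and enters the corresponding copy of the following block.

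\emph{Accessing a place.} The block has two modes $\nu_1,\nu_2$ of its own and three kinds of transitions.
\begin{enumerate}
\item[(a)] For each $u\in X$: from the entry mode and any accumulator, remove the token of $U$ that names $u$, and leave $o_{\nu_1}+u$ in $C$.
\item[(b)] For each place $p$ of $\net$, with address $(u',v')$: take $o_{\nu_1}+u'$ from $C$, return $o_{\nu_2}+v'$, and increment or decrement $p$.
\item[(c)] For each $v\in X$: take $o_{\nu_2}+v$ from $C$, remove the token of $V$ that names $v$, and return $o_{\nu_0}+\kappa_1$.
\end{enumerate}
After (a), only transitions (b) with $u'\le u$ can fire. Then $C$ holds $o_{\nu_2}+(u-u')+v'$, where $u-u'\in B$. By item 1 of Lemma~\ref{lem:codes}, only (c) can follow, and it needs $v\le u-u'+v'$. By item 2, this holds exactly if the right place was changed. In that case $C$ is left with exactly $o_{\nu_0}+\kappa_1$. Otherwise the marking is dead.

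Every transition has at most one outer arc and weights at most $W$. Initially $C$ holds $o_{\nu_0}+\kappa_1$, the state is the hub, the other registers hold any digit, and the places of $\net$ hold $M_0$. The target asks for the same marking of $C$, for the hub state, and for $\Mcov$. It is coverable iff $\Mcov$ is coverable in $\net$. The places that we added are bounded. The places of $\net$ always differ by at most $\delta\Lambda+1$ tokens from a reachable marking of $\net$, and every such marking occurs. So boundedness is preserved too.\qed
\end{proof}

\subsection{Boundedness is harder than coverability}

Lipton's construction squares the range of its counters with each new level, at the cost of a constant number of places. We will raise the range to a power of about $r$ with each level. This needs $r+1$ further places, but all levels share them. Let $s\ge256$ and $r=\lfloor\sqrt s\rfloor$, and define
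\[
K_1=1,\qquad K_{i+1}=\frac{2^r}{r!}\,K_i(K_i+1)\cdots(K_i+r)=2^rK_i\binom{K_i+r}{r}.
\]
We have $K_2=2^r(r+1)\ge r^2$. Hence $K_{i+1}\ge(K_i/r)^r\ge K_i^{r/2}$ for $i\ge2$, and $\log K_s\ge(r/2)^{s-1}\ge s^{s/5}$. The levels are linked by the partial fraction identity
\begin{equation}\label{eq:pf}
\sum_{j=0}^r(-1)^j\binom rj\frac1{K_i+j}=\frac{r!}{K_i(K_i+1)\cdots(K_i+r)}=\frac{2^r}{K_{i+1}}.
\end{equation}

\begin{lemma}\label{lem:hardbdd}
Given $s\ge256$ and a halting counter machine with at most $s$ instructions and counter values at most $2^{s^{s/5}}$, one can construct in time $\poly(s)$ an ordinary net with $\Oh(s)$ places and arcs that is unbounded iff the machine accepts.
\end{lemma}

We describe the net as a nondeterministic program whose counters start at zero. A decrement blocks if it would make a counter negative. The command \textbf{loop} repeats its body any number of times, and $\op{move}(a,b)$ stands for \textbf{loop} $\{a\dec1;\ b\inc1\}$. The counters are:
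\begin{itemize}
\item two \emph{pairs} $(b_i,\bar b_i)$ and $(g_i,\bar g_i)$ of level $i$, for each $i\in[1,s-1]$;
\item pairs of level $s$, namely $(g_s,\bar g_s)$, a pair $(z,\bar z)$ for each counter $z$ of the machine, and a spare pair $(z_0,\bar z_0)$;
\item \emph{accounts} $a_1,\dots,a_s$, $y_0,\dots,y_r$ and $f$;
\item work counters $u,v$ and a counter $\mathit{out}$.
\end{itemize}
The program runs $\op{Init}$ once and then repeats $\op{Round}$ forever.
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
$\op{Init}$:\\
\>$u\inc1$\\
\>\textbf{for} $i=1,\dots,s$:\\
\>\>\textbf{loop} $\{u\dec1;\ v\inc1;$ add $1$ to each barred counter of level $i\}$;\ $\op{move}(v,u)$\\
\>\>\textbf{for} $j=1,\dots,r$:\\
\>\>\>\textbf{loop} $\{u\dec j;\ v\inc2j;\ \op{move}(\bar g_i,g_i);$ \textbf{loop} $\{g_i\dec1;\ \bar g_i\inc1;\ v\inc2\}\}$\\
\>\>\>$\op{move}(v,u)$\\
\>\textbf{loop} $\{u\dec1;$ add $1$ to each account$\}$\\[1ex]
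$\op{Round}$:\\
\>\textbf{for} $j=0,\dots,r$ (we call this iteration \emph{session} $j$):\\
\>\>\textbf{for all} $i<s$: $\{\bar b_i\inc j;\ \op{Refill}(i)\}$\\
\>\>\textbf{loop} $\{\,\{$\textbf{for all} $i<s$: \textbf{optionally} $\op{Refill}(i)\};\ \op{Tick}\,\}$\\
\>\>\textbf{for all} $i<s$: $\bar b_i\dec j$\\
\>$\op{Simulate}$;\ $\mathit{out}\inc1$\\[1ex]
$\op{Refill}(i)$:\\
\>$a_i\dec1;\ a_{i+1}\inc(-1)^j;\ \op{move}(\bar b_i,b_i)$\\
\>\textbf{repeat} $j$ \textbf{times}: $\{$\textbf{optionally} $\{a_i\dec1;\ \op{move}(\bar g_i,g_i)\};\ g_i\dec1;\ \bar g_i\inc1\}$\\[1ex]
$\op{Tick}$:\\
\>$a_1\inc1;\ f\dec1;\ y_j\inc\max(r-j,1);\ y_{j-1}\dec\max(j,1)$, where $y_{-1}$ means $y_r$\\
\>\textbf{for all} $i<s$: $\{b_i\dec1;\ \bar b_i\inc1\}$\\[1ex]
$\op{Zero}(z)$:\\
\>$a_s\dec2$;\ \textbf{loop} $\{\bar z\dec1;\ z\inc1;\ f\inc1\}$;\ \textbf{loop} $\{z\dec1;\ \bar z\inc1;\ f\inc1\}$
\end{tabbing}
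The procedure $\op{Simulate}$ first executes $\op{move}(z,\bar z)$ and $\op{Zero}(z)$ for each counter $z$ of the machine. It then runs the machine. An increment moves a token from $\bar z$ to $z$. A branching instruction chooses between calling $\op{Zero}(z)$ and moving a token from $z$ to $\bar z$. Each instruction is followed by $\op{Zero}(z_0)$. Rejection blocks. Acceptance is followed by \textbf{loop} $\{\op{Zero}(z_0)\}$, after which the procedure ends.

Informally, each call of $\op{Refill}$ or $\op{Zero}$ has a price, and the accounts can pay for these calls forever only if every call is used to full capacity. Identity \eqref{eq:pf} converts the number of calls at level $i$ into the budget of level $i+1$.

\begin{proof}[of Lemma~\ref{lem:hardbdd}]
\emph{Size.} Write out the loops over $i$, but not those over $j$. This gives $\Oh(s)$ commands. An auxiliary sequential process with $\Oh(r^2)$ states and transitions stores $j$ and counts the repetitions in ``repeat $j$ times''. Such repetitions also implement adding or subtracting $j$ or $2j$, and they are never nested. On request, the process resets or increments $j$, reports whether $j=r$ and whether $j$ is even, or starts or continues a repetition. It also performs the updates of $y_j$ and $y_{j-1}$. The main process sends requests through a constant number of places and waits for the answers. With one place for each counter and each control state, we get an ordinary net with $\Oh(s+r^2)=\Oh(s)$ places and arcs.

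\emph{Initialization.} We claim that $u+v\le K_i$ when stage $i$ of $\op{Init}$ begins. If so, each pair of level $i$ receives at most $K_i$ tokens. In step $j$ of this stage, each pass through the outer loop replaces $j$ tokens of $u$ by at most $2(K_i+j)$ tokens of $v$. So step $j$ multiplies $u+v$ by at most $2(K_i+j)/j$. The product of these factors is $K_{i+1}/K_i$, which proves the claim.

If all loops run as long as possible, then before step $j$ we have
\[
u=2^{j-1}K_i\binom{K_i+j-1}{j-1}=2^{j-1}j\binom{K_i+j-1}{j},
\]
a multiple of $j$, so nothing is lost. This execution ends with $K_i$ in the barred counters of level $i$, with zero in their partners, and with $K_{s+1}$ in every account.

After $\op{Init}$, the sum of each pair is constant, except that $b_i+\bar b_i$ is larger by $j$ during session $j$.

\emph{If the machine accepts, the net is unbounded.} Use the execution of $\op{Init}$ just described, and put $Z=r!\,K_s^6$. For $i<s$ and $j\le r$, the number $K_i$ divides $K_s$ and $K_i+j$ divides $r!\,K_s$. So $K_i(K_i+j)$ divides $Z$. In session $j$, perform $Z_j=\binom rjZ$ ticks. Run all inner loops as long as possible. Call the optional $\op{Refill}(i)$ only when $b_i=0$, and take the option inside it only when $g_i=0$.

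Session $j$ then has $Z_j/(K_i+j)$ calls of $\op{Refill}(i)$. It ends with $b_i=0$, so $j$ tokens can be removed from $\bar b_i$. The number of decrements of $g_i$ in the round is a multiple of $K_i$, so the round ends with $g_i=0$. Level $i$ therefore pays
\[
\sum_{j=0}^r\frac{Z_j}{K_i+j}\Bigl(1+\frac j{K_i}\Bigr)=\frac{2^rZ}{K_i}
\]
from $a_i$. By \eqref{eq:pf}, it adds a total of $2^rZ/K_{i+1}$ to $a_{i+1}$. The ticks add $2^rZ$ to $a_1$, take $2^rZ$ from $f$, and have total effect zero on each $y_j$.

A faithful simulation of the machine needs at most $3+2s(K_s+1)^3\le K_s^5$ calls of $\op{Zero}$. Use the final loop of $\op{Simulate}$ to make exactly $2^{r-1}Z/K_s$ calls. They take $2^rZ/K_s$ from $a_s$ and add $2^rZ$ to $f$. So the round has effect zero on every account. It takes at most $r2^rZ\le K_s^7\le K_{s+1}$ tokens from any account, so no account blocks it. The round can be repeated forever, and $\mathit{out}$ is unbounded.

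\emph{If the net is unbounded, the machine accepts.} By K\"onig's lemma, there is an infinite run. Each \textbf{loop} decreases a counter that its body does not increase, and each simulated instruction decreases $a_s$. Hence $\op{Init}$ and each round are finite, and the run has infinitely many rounds. By Dickson's lemma, some nonempty block of consecutive rounds has nonnegative effect on all counters. Within this block, let $Z_j$ be the total number of ticks in the sessions numbered $j$, and let $N_{i,j}$ be the total number of calls of $\op{Refill}(i)$ in these sessions. Put $Z=Z_0$.

The accounts $y_0,\dots,y_{r-1}$ give $(j+1)Z_{j+1}\le(r-j)Z_j$ for $j<r$. Together these yield $Z_r\le Z_0$. The account $y_r$ gives $Z_0\le Z_r$. So all these inequalities are equalities, $Z_j=\binom rjZ$, and there are $2^rZ$ ticks in all.

Define the \emph{income} of $a_1$ as $\sum_jZ_j$ and that of $a_{i+1}$ as $\sum_j(-1)^jN_{i,j}$. We prove by induction that the income of $a_i$ is $2^rZ/K_i$. This is true for $i=1$. Assume it for some $i<s$. Each session calls $\op{Refill}(i)$ before its first tick, and in session $j$ each call is followed by at most $K_i+j$ ticks before the next call or the end of the session. So
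\begin{equation}\label{eq:refills}
N_{i,j}\ge Z_j/(K_i+j).
\end{equation}
The block decrements $g_i$ exactly $\sum_jjN_{i,j}$ times and has nonnegative effect on $g_i$. Each use of the option inside $\op{Refill}(i)$ returns at most $K_i$ tokens to $g_i$. So level $i$ pays from $a_i$ at least
\[
\sum_{j=0}^rN_{i,j}\Bigl(1+\frac j{K_i}\Bigr)\ge\sum_{j=0}^r\frac{Z_j}{K_i}=\frac{2^rZ}{K_i}.
\]
It cannot pay more than the income of $a_i$. Hence \eqref{eq:refills} is an equality for every $j$. By \eqref{eq:pf}, the income of $a_{i+1}$ is $2^rZ/K_{i+1}$, which completes the induction.

Let the block contain $D$ calls of $\op{Zero}$. The account $a_s$ gives $2D\le2^rZ/K_s$. The account $f$ shows that these calls add at least $2^rZ\ge2K_sD$ tokens to $f$. But one call $\op{Zero}(z)$ adds at most $2K_s$ tokens, and it adds that many only if $z=0$ and $\bar z=K_s$ both before and after it. So every zero test in the block is correct. In any round of the block, $\op{Simulate}$ therefore empties the counters and then follows the machine faithfully. Since it ends, the machine accepts.\qed
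\end{proof}

\subsection{Optimality of the space bounds}

\begin{theorem}\label{thm:lower}
There is $\varepsilon>0$ such that coverability cannot be solved in space $2^{\varepsilon\Lambda}\poly(n)$ and boundedness cannot be solved in space $2^{\varepsilon\Lambda\log\Lambda}\poly(n)$. This holds with the same $\varepsilon$ if $W\ge1$ is fixed and only $k$ varies, and also if $k\ge2$ is fixed and only $W$ varies.
\end{theorem}
\begin{proof}
Fix one of the two parameters. For each $N$, take the least value of the other for which $k\ge2$ and $\Lambda\ge N^2$. Then $\Lambda=\Oh(N^2)$, with a constant that depends on the fixed parameter. Let $s=\lfloor\gamma\Lambda\rfloor$. Here the absolute constant $\gamma>0$ is so small that the nets of Lemmas~\ref{lem:lipton} and~\ref{lem:hardbdd} have at most $\delta\Lambda$ places and arcs. Put $F(N)=2^{\lfloor s/2\rfloor}$ for coverability and $F(N)=s^{\lfloor s/10\rfloor}$ for boundedness.

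The function $F$ is space constructible. By the space hierarchy theorem, some language is decidable in space $F$ but not in space $\Oh(\sqrt F)$. For large $N$, an input of length $N$ yields a counter machine with $\Oh(N)\le s$ instructions and counter values $2^{\Oh(F(N))}$. So it meets the hypothesis of Lemma~\ref{lem:lipton} or Lemma~\ref{lem:hardbdd}, respectively. Lemma~\ref{lem:sim} then gives, in time $\poly(N)$, an instance with a cover of size $k$ and weights at most $W$. Since $\Lambda$ increases with both parameters, an algorithm as in the statement with $\varepsilon<\gamma/20$ would decide the language in space $\Oh(\sqrt F)$.\qed
\end{proof}

\begin{theorem}\label{thm:dim}
There is $\varepsilon>0$ such that boundedness of ordinary nets with $d$ places cannot be solved in space $2^{\varepsilon d\log d}\poly(n)$. The same holds for VASS with $d$ counters and updates in $\{-1,0,1\}$.
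\end{theorem}
\begin{proof}
Repeat the previous proof with $s=N^2$ and without Lemma~\ref{lem:sim}, so that $d=\Oh(s)$. A net with $d$ places becomes a VASS with $d$ counters by splitting each transition into a consuming move and a producing move.\qed
\end{proof}

\section{Feedback vertex set}

If the places outside a small set may form paths, then the length of a path can serve as an address, and no restriction on the net remains.

\begin{theorem}\label{thm:fvs}
Coverability and boundedness are \textsc{Expspace}-hard for ordinary nets $\net$ in which deleting five places turns $G(\net)$ into a disjoint union of paths. Hence neither problem is in \textsc{ParaPspace} when the parameters are the feedback vertex set number and the maximum arc weight.
\end{theorem}
\begin{proof}
Both problems are \textsc{Expspace}-hard for ordinary nets \cite{Lip76}. Take such a net, with places $p_1,\dots,p_m$ and without transitions that have no arcs. Keep its places, remove its transitions, and add five places $\op{idle}$, $\op{ack}$, $\op{start}$, $\op{tick}$ and $\op{end}$. We write a transition as its inputs, an arrow, and its outputs.

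For each old transition $t$, form a word $s_1\cdots s_h$ of signals. It has a block $\op{start}\,\op{tick}^{2i}\,\op{end}$ for each input $p_i$ of $t$, followed by a block $\op{start}\,\op{tick}^{2i+1}\,\op{end}$ for each output $p_i$. Add places $t_1,\dots,t_h$ and the transitions
\[
\op{idle}\to t_1+s_1,\qquad t_l+\op{ack}\to t_{l+1}+s_{l+1}\quad(l<h),\qquad t_h+\op{ack}\to\op{idle}.
\]
For each $p_i$, add places $D_{i,0},\dots,D_{i,2i}$ and $E_{i,0},\dots,E_{i,2i+1}$, with the transitions
\begin{align*}
\op{start}+p_i&\to D_{i,0}+\op{ack},&\op{start}&\to E_{i,0}+\op{ack},\\
\op{tick}+D_{i,l}&\to D_{i,l+1}+\op{ack}\quad(l<2i),&\op{tick}+E_{i,l}&\to E_{i,l+1}+\op{ack}\quad(l\le2i),\\
\op{end}+D_{i,2i}&\to\op{ack},&\op{end}+E_{i,2i+1}&\to p_i+\op{ack}.
\end{align*}
Deleting the five places leaves the paths $t_1\cdots t_h$ and $D_{i,2i}\cdots D_{i,0}\,p_i\,E_{i,2i+1}\cdots E_{i,0}$, without loops.

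Add one token in $\op{idle}$ to the initial marking and to the target. The five places then always hold exactly one token. Each $\op{start}$ signal activates one of the chains $D_i$ or $E_i$. The net dies unless this chain accepts exactly the number of ticks that are sent, and this number identifies the chain. So the reachable markings with a token in $\op{idle}$ are exactly the old reachable markings plus this token. Every other reachable marking differs from one of these by a bounded number of tokens. Thus coverability and boundedness are preserved.

A \textsc{ParaPspace} algorithm would solve these instances in polynomial space, contrary to $\textsc{Pspace}\ne\textsc{Expspace}$.\qed
\end{proof}

\section{Conclusion}

For nets with vertex cover number $k$ and weights at most $W$, the optimal parameter dependence of the space bound is $2^{\Theta(\Lambda)}$ for coverability and $2^{\Theta(\Lambda\log\Lambda)}$ for boundedness. The difference between the two problems is already present when the parameter is the number of places. No \textsc{ParaPspace} algorithm exists for feedback vertex sets. For $k=1$ we have proved only the upper bounds. We have also not treated the logic of \cite{Pra10}. It expresses both problems, so our lower bounds apply to it, but its optimal dependence on $k$ and $W$ remains to be found.

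\appendix
\section{Proof of Subword Lemma}

The argument is that of \cite{KMSSW}, arranged so that moves are only deleted.

\begin{proof}[of Lemma~\ref{lem:subword}]
Put $A=S+Y+d+1$. We show by induction on $i\le d$ that if only some $i$ counters are taken into account, then there is a suitable subword of length at most $A^{4^i}-Y$, whatever the starting configuration. For $i=0$, delete cycles until no state repeats. At most $S\le A-Y$ moves remain.

Let $i\ge1$. Call a configuration \emph{thin} if its sorted counter values $x_1\le\dots\le x_i$ satisfy $x_t<A^{4^{t-1}}$ for all $t$. The number of thin configurations is at most
\[
S\cdot i!\cdot A^{(4^i-1)/3}\le A^{1+i+(4^i-1)/3}\le A^{4^i-1}.
\]
Consider the run up to its first configuration that is not thin, or the whole run if there is none. Delete the parts between equal configurations. At most $A^{4^i-1}$ moves remain. If this was the whole run, we are done.

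Otherwise the configuration reached has $x_t\ge A^{4^{t-1}}$ for some $t$. Apply the induction hypothesis to the rest of the run and to the $t-1$ counters that are smallest in this configuration. It gives a subword of length at most $A^{4^{t-1}}-Y$. Each of the other counters starts at $A^{4^{t-1}}$ or more, so it stays at least $Y$ along this subword. The total length is at most $A^{4^i-1}+A^{4^{i-1}}-Y\le A^{4^i}-Y$.\qed
\end{proof}

\end{document}
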